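\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newcommand{\K}[1]{\overset{\leftrightarrow}{K}_{#1}}
\newcommand{\dc}{\vec{\chi}}
\newcommand{\sy}[1]{\langle #1\rangle}
\newcommand{\ONE}{\mathrm{ONE}}
\newcommand{\NAE}{\mathrm{NAE}}

\begin{document}
\title{\bf Haj\'os constructions for digraphs:\\ a characterization and linear bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bang-Jensen, Bellitto, Schweser and Stiebitz showed that every digraph of chromatic number at least $k$ has a subdigraph that can be built from the bidirected $K_k$ by directed Haj\'os joins and identifications of independent sets. We determine which digraphs can be built in this way. They are exactly the strongly connected digraphs of chromatic number at least $k$, and directed Ore joins already produce all of them. We then bound the number of operations. For $k=3$, every such digraph of order $n$ can be built with $O(n\log n)$ operations. If bidirected joins are admitted too, then for each fixed $k\ge3$ every digraph of chromatic number at least $k$ can be built with $O(n)$ operations, and this is best possible. If only two vertices may be identified at a time, then in both settings a polynomial bound exists if and only if extended Frege systems are polynomially bounded.
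\end{abstract}

\section{Introduction}

A \textbf{$k$-coloring} of a digraph $D$ gives each vertex one of $k$ colors so that no directed cycle is monochromatic. The least $k$ for which this is possible is the \textbf{chromatic number} $\dc(D)$, also known as the dichromatic number \cite{NL}. For undirected graphs, Haj\'os \cite{Ha} proved that every graph of chromatic number at least $k$ has a subgraph that arises from $K_k$ by joins and identifications. Ore \cite{Ore} merged the two operations into one, and Urquhart \cite{Ur} proved that for $k\geq 3$ this operation produces the graph itself.

Bang-Jensen, Bellitto, Schweser and Stiebitz \cite{BBSS} carried this theory over to digraphs, using a directed join due to Hoshino and Kawarabayashi \cite{HK}. They proved that, for $k\ge 3$, every digraph $D$ with $\dc(D)\ge k$ contains a Haj\'os-$k$-constructible subdigraph. To obtain $D$ itself they added a second, bidirected join, having observed that the directed operations preserve strong connectivity. In Section~\ref{s:char} we show that strong connectivity is the only obstruction (Theorem~\ref{t:char}).

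The same authors asked whether polynomially many operations always suffice \cite[Question~2]{BBSS}. The only bounds we know of concern bidirected odd cycles. Garc\'ia-Altamirano, Olsen and Cervantes-Ojeda constructed the cycle of length $5$ with $16$ operations \cite{GOC1} and the cycle of length $n$ with $O(n\log n)$ operations \cite{GOC2}. The question has two readings. In the first, one operation identifies an arbitrary independent set, as in the definitions of \cite{BBSS,GOC1,GOC2}. In Section~\ref{s:short} we prove that the answer is then positive for $k=3$: the bound $O(n\log n)$ holds for all constructible digraphs. With both joins of \cite{BBSS} we obtain the optimal bound $O(n)$ for every $k\ge3$ (Theorem~\ref{t:short}). The intermediate digraphs may have exponential order.

In the second reading, one operation identifies two vertices. For graphs, a polynomial bound would then imply $\mathrm{NP}=\mathrm{coNP}$ \cite{MW}, and Pitassi and Urquhart \cite{PU} proved that the Haj\'os calculus for non-$3$-colorable graphs is polynomially bounded if and only if extended Frege systems are. In Section~\ref{s:pairs} we prove this equivalence for digraphs in the same two settings (Theorem~\ref{t:EF}). For directed joins alone and $k\ge4$, we obtain one direction of the equivalence and no polynomial upper bound.

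\section{Basic Terminology}

We follow \cite{BG}. Digraphs are finite and have no loops or parallel arcs, and \textbf{strong} means strongly connected. The \textbf{digon} $[uv]$ consists of the arcs $uv$ and $vu$. A \textbf{bidirected} path, walk or graph is one made of digons, and $\K{k}$ is the bidirected complete graph of order $k$. We write $\sqcup$ for the disjoint union. Constants in $O(\cdot)$ depend on $k$ only.

We write $H\to G$, and say that $H$ \textbf{maps} to $G$, if there is an arc-preserving map $V(H)\to V(G)$. The preimage of a vertex is its \textbf{fiber}; it is an independent set. If all vertices and arcs of $G$ are covered, then $H$ maps \textbf{onto} $G$. In this case $G$ arises from $H$ by identifying each of the $|G|$ fibers.

Let $D_1,D_2$ be digraphs, not necessarily disjoint, and let $u,v,w$ be distinct vertices with $uv\in A(D_1)$ and $vw\in A(D_2)$. Then
\[(D_1-uv)\cup(D_2-vw)+uw\]
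is the \textbf{directed Ore join} of $D_1$ and $D_2$ along $uv,vw$. It is a \textbf{directed Haj\'os join} if $v$ is the only common vertex. The \textbf{bidirected} joins are defined in the same way with $[uv],[vw],[uw]$. Digraphs may always be replaced by isomorphic copies, so these definitions agree with those of \cite{BBSS}.

A \textbf{construction} of $D$ of \textbf{length} $t$ is a sequence $\K{k}=H_0,H_1,\dots,H_t=D$ in which each $H_i$ with $i\geq1$ is a Haj\'os join of copies of two earlier members (possibly the same one), or arises from an earlier member by identifying an independent set. It is \textbf{directed} if all joins are directed, and \textbf{mixed} if both kinds are allowed. It is \textbf{pairwise} if all identified sets have size two. A digraph is \textbf{Haj\'os-$k$-constructible} if it has a directed construction.

\section{The constructible digraphs}\label{s:char}

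The following necessary conditions are from \cite{BBSS}; we include the short proof.

\begin{proposition}\label{p:sound}
Directed Ore joins and identifications preserve strong connectivity, and they preserve the property $\dc\ge k$.
\end{proposition}

\begin{proof}
This is clear for identifications. Let $D$ be the join of $D_1$ and $D_2$ along $uv,vw$. Suppose that both are strong. In $D_1-uv$, every vertex is reachable from $v$ and reaches $u$ or $v$. In $D_2-vw$, every vertex reaches $v$ and is reachable from $v$ or $w$. Since $uw\in A(D)$, the digraph $D$ is strong.

Given a coloring of $D$, order $V(D)$ so that all monochromatic arcs point forward. Since $uw$ is not a monochromatic backward arc, one of $uv,vw$ is not such an arc either. So we have a coloring of $D_1$ or of $D_2$.
\end{proof}

\begin{theorem}\label{t:char}
Let $k\ge2$. For a digraph $D$ the following conditions are equivalent:
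\begin{itemize}
\item[\upshape(a)] $D$ can be obtained from copies of $\K{k}$ by directed Ore joins.
\item[\upshape(b)] $D$ is Haj\'os-$k$-constructible.
\item[\upshape(c)] $D$ is strong and $\dc(D)\ge k$.
\end{itemize}
\end{theorem}

The chromatic number of a digraph is attained by a strong component, so this contains the Haj\'os theorem of \cite{BBSS}. The new ingredient of the proof is the next lemma. An \textbf{ear} of $H$ is a directed path from $x\in V(H)$ to $y\in V(H)$ whose inner vertices are new. We allow $x=y$, in which case the ear is a directed cycle.

\begin{lemma}\label{l:ear}
Let $H$ be strong with $|H|\ge2$, and let $P$ be an ear with $r$ inner vertices. Then $H\cup P$ can be obtained from copies of $H$ by $O(|H|+\log(r+1))$ directed Ore joins.
\end{lemma}

\begin{proof}
\textbf{Case 1:} $r=0$. Let $x=x_0,\dots,x_s=y$ be a directed path in $H$. Then $H+x_{s-1}y=H$. For $i\le s-2$, the join of $H$ and $H+x_{i+1}y$ along $x_ix_{i+1},x_{i+1}y$ is $H+x_iy$.

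\textbf{Case 2:} $r=1$. Let $z$ be the inner vertex. Choose arcs $uv,vt$ of $H$, where $u=t$ is allowed, and let $H'$ be $H$ with $t$ renamed $z$. Join $H$ and $H'$ along $uv,vz$. The result is strong, so we can restore $uv$ by Case~1. This gives a strong digraph $G$ with $G-z=H$.

If $ab\in A(H)$ and $bz\in A(G)$, then the join of $H$ and $G$ along $ab,bz$ is $G-bz+az$. Go through the arcs $ab$ of an out-branching of $H$ rooted at $x$, in order of decreasing depth, and make this replacement whenever $bz$ is present. Afterwards $x$ is the only in-neighbor of $z$. Symmetrically, an in-branching rooted at $y$ makes $y$ the only out-neighbor of $z$.

\textbf{Case 3:} $r\ge2$. Let $P_1$ be an ear with last arc $uy$, and let $P_2$ be an ear from $y$ to $y$ with first arc $yw$. Suppose that they have $r_1,r_2\ge1$ inner vertices, all distinct. The join of $H\cup P_1$ and $H\cup P_2$ along $uy,yw$ is $H$ with one ear, which has the ends of $P_1$ and $r_1+r_2$ inner vertices. Now use Case~2 and repeated doubling.
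\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
An Ore join is a Haj\'os join followed by identifications, so (a) implies (b). By Proposition~\ref{p:sound}, (b) implies (c). To show that (c) implies (a), we use induction on the number of missing arcs, as in \cite{Ha,BBSS}.

Suppose that there are distinct $u,v,w$ with $uw\in A(D)$ and $uv,vw\notin A(D)$. Then $D$ is the Ore join of $D+uv$ and $D+vw$, and we are done. Otherwise the relation $uv\notin A(D)$ is a preorder. Every chain of this preorder induces an acyclic subdigraph, so $V(D)$ is not a union of $k-1$ chains. By Dilworth's theorem \cite{Di} there is an antichain of size $k$, that is, a $\K{k}$ in $D$. Being strong, $D$ arises from this $\K{k}$ by adding ears, and Lemma~\ref{l:ear} applies.
\end{proof}

\section{Derivations}\label{s:der}

From now on $k\ge3$. To count operations it is convenient to work up to homomorphisms. Given a list of digraphs, call $G$ \textbf{available} if some member of the list maps to $G$. Let $u,v,w$ be distinct vertices of $G$ with $uw\in A(G)$. If $G+uv$ and $G+vw$ are available, we may append $G$ to the list; we say that we \textbf{split $uw$ at $v$}. A \textbf{bidirected split} is defined in the same way with digons. We \textbf{derive} $D$ from an initial list by making splits until $D$ is available. Splits are directed unless stated otherwise.

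We shall use \cite[Theorem~10]{BBSS}, by which every digraph with $\dc\ge k$ has a mixed construction. It is needed for just one digraph of bounded order.

\begin{lemma}\label{l:convert}
Suppose that a digraph $D$ of order $n$ can be derived from $\K{k}$ with $t$ splits of either kind.
\begin{itemize}
\item[\upshape(a)] If $D$ is strong and all splits are directed, then $D$ has a directed construction of length $O(t+n)$.
\item[\upshape(b)] In any case, $D$ has a mixed construction of length $O(t+n)$.
\item[\upshape(c)] If all digraphs on the list have order at most $s$, then in {\upshape(a)} and {\upshape(b)} there is also a pairwise construction of length polynomial in $t,s,n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For each $G$ on the list we construct a digraph that maps to $G$. Consider a split, and let $H_1\to G+uv$ and $H_2\to G+vw$ be constructed. If no arc of $H_1$ is sent to $uv$, then $H_1\to G$; likewise for $H_2$. Otherwise identify the fibers of $u$ and $v$ in $H_1$, and those of $v$ and $w$ in $H_2$. Now exactly one arc lies over each of $uv$ and $vw$, and the Haj\'os join along these arcs maps to $G$. This takes five operations.

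After $5t$ operations and $n$ more identifications we have a subdigraph $H$ of $D$, which is strong. Some closed directed walk of length at most $n^3$ covers all arcs of $D$. Hence $H\cup P$ maps onto $D$ for an ear $P$ of that length. By Lemma~\ref{l:ear}, $H\cup P$ arises from $H$ by $O(n)$ Ore joins. If $H_i$ maps onto $D_i$ for $i=1,2$, then the five operations above give a digraph that maps onto any prescribed Ore join of $D_1$ and $D_2$. So $O(n)$ operations give a digraph that maps onto $D$, and we identify its fibers.

(b) We carry along \textbf{spare} components of three kinds: vertices, single arcs and digons. First construct $\K{k}$ together with one spare of each kind. The Ore join of two copies that share precisely the $\K{k}$, taken along two arcs of the $\K{k}$, doubles the spares and costs $k$ operations. So $O(\log n)$ operations give at least $n^2$ spares of each kind.

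Treat directed splits as in (a), leaving the spares untouched and unmapped. For a bidirected split, add the ends of a spare digon of $H_1$ to the fibers of $u$ and $v$ before identifying these, and do the same in $H_2$ for $v$ and $w$. The bidirected join is then defined. It inherits the other spares from both sides, so their number does not decrease.

At the end we cease to regard the digons as spare, so that the non-spare part maps to $D\sqcup\K{2}$. In particular $\dc(D)\geq k$, and $D$ has a directed cycle $v_1\dots v_\ell$. Splitting $v_1v_j$ at $v_{j+1}$ derives $D+v_1v_j$ from $D+v_1v_{j+1}$ and $D\sqcup\K{2}$. Thus fewer than $n$ directed splits derive $D$ from $D\sqcup\K{2}$. After carrying them out, use the spare vertices and arcs to map onto $D$, and identify the fibers.

(c) After each step identify all fibers, and identify surplus spares with one another. Then all digraphs have polynomial order, and each identification of a set can be replaced by polynomially many identifications of pairs.
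\end{proof}

The next lemma allows bounded case distinctions.

\begin{lemma}\label{l:local}
Let $S\subseteq V(G)$, and consider the digraphs that arise from $G$ by adding arcs inside $S$.
\begin{itemize}
\item[\upshape(a)] If $G[S]$ is strong, then $2^{|S|^2}$ splits suffice to derive $G$ from those in which the digons form a connected graph on $S$.
\item[\upshape(b)] In any case, $2^{|S|^2}$ bidirected splits suffice to derive $G$ from those in which the digons form a complete multipartite graph on $S$.
\end{itemize}
\end{lemma}

\begin{proof}
By induction on the number of missing arcs, it suffices to find in each of the other digraphs a split inside $S$ in which both alternatives add an arc. For (b) this is immediate. For (a), suppose that there is no such split and that $K\ne S$ is a component of the graph of digons. Let $Y\neq\varnothing$ be the set of vertices of $S\setminus K$ with an in-neighbor in $K$.

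If $uy$ is an arc with $u\in K$ and $y\in Y$, then $yu$ is not an arc. So for every digon $[u'u]$ in $K$, the arc $u'u$ forces the arc $u'y$. Hence all arcs from $K$ to $Y$ are present, and none from $Y$ to $K$. An arc $yy'$ inside $S$ with $y\in Y$ now forces $uy'$ for $u\in K$, so $y'\in Y$. Thus no arc inside $S$ leaves $Y$, a contradiction.
\end{proof}

Fix $q\ge2$. A \textbf{link} of length $r\geq 1$ between $x$ and $y$, written $x\equiv_r y$, consists of vertices $x=z_0,\dots,z_r=y$ and, for each $i$, a copy of $\K{q-1}$ that is completely joined by digons to $z_{i-1}$ and $z_i$. When a link is added to a digraph, all its vertices except $x,y$ are new. A link forces its ends to agree in every $q$-coloring, and it maps to every shorter link with the same ends. If both ends are sent to one vertex of a $\K{q}$, then the link folds into that $\K{q}$. For $q=2$, a link is a bidirected path of length $2r$. Let $Z_r$ be a digon whose ends are joined by a link of length $r$.

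\begin{lemma}\label{l:Z}
$Z_r$ can be derived from $Z_1=\K{q+1}$ with $O(r)$ splits, which are bidirected if $q\ge3$ and directed if $q=2$.
\end{lemma}

\begin{proof}
Let $r\ge2$. For $q\ge3$, splitting $[z_0z_r]$ at $z_1$ derives $Z_r$ from $Z_1$ and $Z_{r-1}$.

For $q=2$ we move a chord around the bidirected cycle $Z_r=v_0\dots v_{2r}$, in the spirit of \cite{GOC2}. It suffices to derive $Z_r$ from $Z_{\lceil r/2\rceil}$ with $O(r)$ splits. A digon between two vertices at distance $r$ creates a $Z_{\lceil r/2\rceil}$. Consider the arcs
\[e_0=v_0v_r,\quad e_1=v_0v_{r+1},\quad e_2=v_1v_{r+1},\quad\dots,\quad e_{2r+1}=v_rv_0,\]
in which head and tail advance alternately. The digraph $Z_r+e_0+e_{2r+1}$ is available. Let $e_i=ab$. If $e_{i+1}=ab'$, split $bb'$ at $a$; if $e_{i+1}=a'b$, split $a'a$ at $b$. The alternatives are $e_{i+1}$ and $ba$, so this derives $Z_r+e_0+e_i$ from $Z_r+e_0+e_{i+1}$. Hence we obtain $Z_r+e_0$. Finally split $v_0v_{2r}$ at $v_r$. Both alternatives are isomorphic to $Z_r+e_0$.
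\end{proof}

With directed splits, it takes some work to distinguish cases according to the color of a vertex. Let $q=2$, and let $B_1$ have the vertices $0,1,2$, the digons $[01],[12]$ and the arc $02$. It has closed directed walks at $0$ of all lengths $\ge2$. An \textbf{anchor} at a vertex $p$ consists of two new directed paths of length $3$, from $0$ to $p$ and from $p$ to $0$. If $p$ is sent to $0$ or $1$, then the anchor folds into $B_1$. By Lemma~\ref{l:local}(a):
\begin{itemize}
\item[(A)] At the cost of $O(1)$ splits and $O(1)$ cases, we may assume that a given anchored vertex is joined to $0$ by a bidirected path of length at most $5$.
\end{itemize}

\begin{lemma}\label{l:parity}
Let $D$ be a strong digraph of order $n$ with $\dc(D)\ge3$. There are an integer $r=O(n)$ and a digraph $E_1\supseteq D\sqcup B_1$ of order $O(n^2)$ such that:
\begin{itemize}
\item[\upshape(a)] $D$ can be derived from $E_1$ with $O(n)$ splits.
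\item[\upshape(b)] If $G\supseteq E_1$ and $x\in V(D)$, then $G$ can be derived from $G+(x\equiv_r0)$ and $G+(x\equiv_r1)$ with $O(\log n)$ splits.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D'$ arise from $D\sqcup B_1$ by adding directed paths of length $n+1$ from $0$ to a fixed vertex of $D$ and back. Let $d$ denote directed distance in $D'$. A \textbf{lower tail} of length $\ell$ at $x$ consists of a new bidirected path of length $\ell$ from an anchored vertex to a vertex $y$, together with the arc $yx$. An \textbf{upper tail} has the arc $xy$ instead. To obtain $E_1$, add at each $x\in V(D')$ a lower tail of length $6d(0,x)+1$ and an upper tail of length $6d(x,0)+1$.

(a) Add the lower tails to $D'$ in order of increasing $d(0,x)$. We claim that each intermediate digraph can be derived from the next with $O(1)$ splits. A lower tail of length $\ell$ at $x$ folds into $B_1$ together with any bidirected walk of length at most $\ell$ from $0$ to an in-neighbor of $x$, since the walk can be prolonged along $[01]$. This settles $x=0$. Otherwise let $x'$ precede $x$ on a shortest path from $0$, and let $yx'$ be the last arc of its lower tail. Apply (A) to that tail and split $x'x$ at $y$. Each alternative, $x'y$ or $yx$, gives the required walk. Upper tails are symmetric, so $D'$ is derived with $O(n)$ splits.

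Now $D'$ maps to every digraph that arises from $D$ by adding arcs and contains a copy of $B_1$. By Lemma~\ref{l:local}(a), any digraph that arises from $D$ by adding arcs and contains a directed triangle can therefore be derived with $O(1)$ splits. As $D$ is strong and not bipartite, it has an odd directed cycle $v_0\dots v_{2s}$. The digraph $D+v_0v_{2s-1}$ has a directed triangle. For $i=s-2,\dots,0$, derive $D+v_0v_{2i+1}$ by splitting $v_0v_{2i+1}$ at $v_{2i+3}$. One alternative contains $D+v_0v_{2i+3}$ and the other has a directed triangle. For $i=0$ we obtain $D$.

(b) For $i\ge0$ and $j\ge1$, let $G_{i,j}$ arise from $G$ by attaching a new bidirected path $0=z_0,z_1,\dots,z_{j+i}$ and adding the arcs $z_jx$ and $xz_{j+i}$. By (A), applied to both tails at $x$, it suffices to derive $O(1)$ digraphs $G_{i,j}$ with $i,j=O(n)$. We have $G_{i,j+2}\to G_{i,j}$ and $G_{i+2,j}\to G_{i,j}$. Moreover, $G_{0,j}$ is available if $j<2r$. For $0\le h<i$, splitting $z_{j+h+1}z_{j+h}$ at $x$ derives
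\[G_{i,j}\quad\text{from}\quad G_{h,j}\ \text{ and }\ G_{i-h-1,\,j+h+1}.\]
Using $h=0$ once if necessary, we may assume that $i$ is odd, and then that $i=2^m-1=O(n)$. Put $F_l=G_{2^l-1,\,j+2^m-2^l}$ for $1\le l\le m$, and split $F_l$ with $h=2^{l-1}-1$. For $l\ge2$, the digraph $F_{l-1}$ maps to both alternatives. For $l=1$ both are available, provided that $r=O(n)$ is large enough. So $m$ splits derive $F_m=G_{i,j}$.
\end{proof}

\section{Short constructions}\label{s:short}

\begin{theorem}\label{t:short}
Let $k\ge3$, and let $D$ be a digraph of order $n$ with $\dc(D)\ge k$.
\begin{itemize}
\item[\upshape(a)] $D$ has a mixed construction of length $O(n)$.
\item[\upshape(b)] If $k=3$ and $D$ is strong, then $D$ has a directed construction of length $O(n\log n)$.
\end{itemize}
\end{theorem}

In the proof we attach to $D$ one vertex for every function of the colors of its vertices, as in the long code \cite{BGS}. A disjunction over exponentially many cycles can then be handled by repeated doubling. Afterwards the new vertices are removed by substituting constants, an idea that goes back to the simulation of Frege systems in \cite{PU}.

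\begin{proof}
By Lemma~\ref{l:convert} it suffices to derive $D$ from $\K{k}$ with the stated number of splits. Passing to a strong component, we may assume that $D$ is strong. Take $E_1$ and $r$ from Lemma~\ref{l:parity} and put $L=r+3$. Let $B_2$ arise from $B_1$ by adding a new directed triangle whose vertices are joined to $1,1,0$ by links of length $7$ (for $q=2$). We go through the following \textbf{stages} $(q,B,E)$, in this order:
\[(q,\ \K{q},\ D\sqcup\K{q})\ \text{ for }q=k-1,\dots,3;\qquad (2,\ B_2,\ E_1\cup B_2);\qquad (2,\ B_1,\ E_1).\]
In each stage we derive $E$. After the last one, Lemma~\ref{l:parity}(a) gives $D$. Bidirected splits will be used only for (a).

Fix a stage. The set $C=\{0,\dots,q-1\}$ spans a $\K{q}$ in $B$, and $D\sqcup\K{q+1}$ is available. By Lemma~\ref{l:Z}, with $D$ as a disjoint summand throughout, we derive $D\sqcup Z_{2L+6}$ with $O(n)$ splits. A \textbf{clash} is a digon whose ends are joined by a sequence of links of total length at most $2L+6$. Every digraph containing $E$ and a clash is now available. We abbreviate $p\equiv_3c$ to $p\equiv c$.

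\begin{claim}\label{c:gadget}
For each non-empty $R\subseteq C^3$ there is a digraph $\Gamma_R\supseteq B$ of bounded order, with pairwise non-adjacent terminals $p_1,p_2,p_3\notin V(B)$, that has the following properties. Here $\Lambda_c$ denotes the three links $p_i\equiv c_i$.
\begin{itemize}
\item[\upshape(G1)] For each $c\in R$ there is a map $\Gamma_R\to B+\Lambda_c$ that fixes $B$ and the terminals.
\item[\upshape(G2)] Let $G\supseteq E$ contain $\Gamma_R$, possibly with some terminals identified, and let the terminals be anchored if $q=2$. Then $G$ can be derived from the digraphs $G+\Lambda_c$, $c\in R$, with $O(1)$ splits. These are directed if $q=2$.
\end{itemize}
\end{claim}

\begin{proof}
\textbf{Case 1:} $q\ge3$. Take all functions $R\to C$ as vertices, and join two by a digon if they differ everywhere. Identify $B$ with the constant functions. Join $p_i$ to the function $c\mapsto c_i$ by a link of length $3$. Evaluation at $c$ gives (G1).

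For (G2), apply Lemma~\ref{l:local}(b) to the vertices of $\Gamma_R$. If there are more than $q$ parts, then $D\sqcup\K{q+1}$ maps to the digraph. Otherwise the parts define a $q$-coloring that is the identity on $C$. Greenwell and Lov\'asz \cite{GL} proved that, for $q\ge3$, every $q$-coloring of a categorical power of $K_q$ is a projection followed by a permutation of the colors. So our coloring is evaluation at some $c\in R$. Then $p_i$ has color $c_i$ and is joined by digons to all of $C\setminus\{c_i\}$. This is a link from $p_i$ to $c_i$.

\textbf{Case 2:} $q=2$. Let $\ONE$ say that exactly one of its three arguments is $1$, and let $\NAE$ say that they are not all equal. The relation $R$ can be defined by a conjunction of $\ONE$-atoms with auxiliary variables and the constants $0,1$ (see \cite{Sc}). Indeed, $\ONE(a,\bar a,0)$ defines negation, and the clause $a\vee b\vee c$ is defined by
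\[\ONE(\bar a,s,t)\wedge\ONE(b,t,t')\wedge\ONE(\bar c,t',s').\]
If $B=B_1$, keep these atoms and put $\mu=4$. If $B=B_2$, put $\mu=10$ and replace each $\ONE(a,b,c)$ by the equivalent formula
\[\NAE(a,b,c)\wedge\NAE(a,b,1)\wedge\NAE(a,c,1)\wedge\NAE(b,c,1).\]
Now $\Gamma_R$ consists of $B$, the terminals, an anchored vertex for each auxiliary variable, and a directed triangle for each atom. The vertices of this triangle are joined to the three arguments of the atom by links of length $\mu$.

For (G1), extend $c$ to a satisfying assignment and send each auxiliary variable to its value. The arguments of an atom have the values $1,0,0$ in some order or, if $B=B_2$, possibly $1,1,0$. Send its triangle, suitably rotated, to the triangle of $B_1$ or to the additional triangle of $B_2$, respectively. The links can be mapped because $1+3\le4$ and $7+3\le10$.

For (G2), by (A) we may assume that every terminal and every auxiliary variable is joined to a value, $0$ or $1$, by a link of length $3$. If these values satisfy all atoms, we have $\Lambda_c$ for some $c\in R$. If the three values of an atom are equal, apply Lemma~\ref{l:local}(a) to its triangle; every case has a clash. In the remaining case $B=B_1$ and some atom has the values $1,1,0$. As $4+3=7$, the digraph $E_1\cup B_2$ of the previous stage then maps to our digraph.
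\end{proof}

A \textbf{system} $\Psi$ consists of variables and \textbf{constraints} $(p_1,p_2,p_3)\in R$, where $R\ne\varnothing$ and repetitions among the $p_i$ are allowed. Let $G\supseteq E$ and $U\subseteq V(G)$, and suppose that $\Psi$ has a distinguished variable $\pi_x$ for each $x\in U$. We obtain $G\sy{\Psi}$ from $G$ by adding
\begin{itemize}
\item a vertex for each variable, anchored if $q=2$,
\item a copy of $\Gamma_R$ for each constraint, attached along $B$ and the terminals, and
\item the links $x\equiv_L\pi_x$ for $x\in U$.
\end{itemize}
Let $\Phi_U$ be the system whose variables are all functions $f\colon C^U\to C$, with $\pi_x(\alpha)=\alpha(x)$, and whose constraints are all those that hold at every $\alpha\in C^U$. Write $G\sy{U}$ for $G\sy{\Phi_U}$. A homomorphism $\varphi\colon G\to G'$ that fixes $E$ and sends $U$ into $U'$ extends to $G\sy{U}\to G'\sy{U'}$, by sending $f$ to the function $f^\varphi(\alpha)=f(\alpha\circ\varphi)$.

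Let $F\supseteq G\sy{U}$. Each of the following derivations takes $O(1)$ splits.
\begin{itemize}
\item[(R1)] For variables $f,g,h$, we can derive $F$ from the digraphs $F+(f\equiv f(\alpha))+(g\equiv g(\alpha))+(h\equiv h(\alpha))$, where $\alpha\in C^U$.
\item[(R2)] If $f,g,h$ are $0/1$-valued and $f\le\max(g,h)$, we can derive $F+(f\equiv1)$ from $F+(g\equiv1)$ and $F+(h\equiv1)$.
\item[(R3)] If $x,y\in U$ form a digon in $F$, and $f(\alpha)=1$ implies $\alpha(x)=\alpha(y)$, we can derive $F+(f\equiv1)$.
\end{itemize}
Indeed, (R1) is (G2) for the image $R$ of $(f,g,h)$. For (R2) and (R3), apply (R1) in $F+(f\equiv 1)$ to $f,g,h$ and to $f,\pi_x,\pi_y$, respectively. The cases with $f(\alpha)\ne1$ have a clash inside $C$. In (R3) the other cases have a clash at $[xy]$.

\begin{claim}\label{c:double}
$E\sy{V(D)}$ can be derived with $O(n)$ splits.
\end{claim}

\begin{proof}
Let $X$ be a disjoint union of directed cycles. Let $m_X(\alpha)$ be $1$ if $\alpha\in C^{V(X)}$ is constant on one of these cycles, and $0$ otherwise. Put
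\[M(X)=(E\sqcup X)\sy{V(X)}+(m_X\equiv1).\]
If $X$ is a digon, then (R3) derives $M(X)$. If $X=v_1\dots v_\ell$ is a longer cycle, split $v_1v_2$ at $v_3$. In both alternatives $V(X)$ contains a shorter directed cycle $X'$, and $m_X\le m_{X'}^\varphi$ for the inclusion $\varphi$. So (R2) derives that alternative from $M(X')$. Thus $O(n)$ splits derive $M(X)$ for all cycles $X$ of length at most $n$.

By (R2), we can derive $M(X\sqcup Y)$ from $M(X)$ and $M(Y)$ with $O(1)$ splits. Let $X_0$ consist of one directed cycle of each length that occurs in $D$, and let $X_{i+1}=X_i\sqcup X_i$. Then $O(n)$ splits derive $M(X_n)$.

Since $V(D)$ has $2^n$ subsets, there is a map $\varphi\colon X_n\to D$ such that the vertex set of every directed cycle of $D$ is the image of a component. As $\dc(D)>q$, the function $f=m_{X_n}^\varphi$ is identically $1$. Now $M(X_n)\to E\sy{V(D)}+(f\equiv1)$, and (R1) completes the proof.
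\end{proof}

\begin{claim}\label{c:elim}
Let $U\subseteq V(D)$ and $x\in V(D)\setminus U$. Then $E\sy{U}$ can be derived from $E\sy{U\cup\{x\}}$ with $O(1)$ splits of both kinds. If $q=2$, it can also be derived with $O(\log n)$ directed splits.
\end{claim}

\begin{proof}
Put $G=E\sy{U}$. Let $c\in C$, and let $\underline c$ be the constant function with value $c$. Substituting $c$ for $\alpha(x)$ in all functions sends $\pi_x$ to $\underline c$. Since $L=r+3$, it gives a map
\[E\sy{U\cup\{x\}}\to G+(x\equiv_rc)+(\underline c\equiv c).\]
So (R1) derives $G+(x\equiv_rc)$ for every $c\in C$. Now apply Lemma~\ref{l:local}(b) to $C\cup\{x\}$. In every case $x$ is joined by digons to all but at most one vertex of $C$, and so it is linked to some $c$. For $q=2$ we may apply Lemma~\ref{l:parity}(b) instead.
\end{proof}

By Claim~\ref{c:double} and $n$ applications of Claim~\ref{c:elim} we derive $E\sy{\varnothing}$. Its variables are constants. Send each to its value; then (G1) gives $E\sy{\varnothing}\to E$. This completes the stage, and there are $k-1$ stages.
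\end{proof}

The same proof applies to the classical Haj\'os construction.

\begin{corollary}
For fixed $k\ge3$, every graph of order $n$ and chromatic number at least $k$ can be obtained from $K_k$ by $O(n)$ Haj\'os joins and identifications of independent sets.
\end{corollary}

\begin{proof}
Regard the graph as a bidirected graph $D$, and run the stages with $q\ge3$, taking a digon for $X_0$. All digraphs and splits are then bidirected, and we obtain $D\sqcup\K{3}$. For an odd cycle $v_0\dots v_{2s}$ of $D$, splitting $[v_0v_{2i+1}]$ at $v_{2i+3}$ for $i=s-2,\dots,0$ derives $D$. In the proof of Lemma~\ref{l:convert}(b), use only spare vertices and digons. Obtain the first ones from Urquhart's theorem, double them by bidirected Ore joins, and use them at the end to cover $D$.
\end{proof}

The linear bound is best possible, even if only a subdigraph has to be constructed.

\begin{proposition}\label{p:lower}
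Every construction of $\K{n}$ has length at least $n-k$. Moreover, for infinitely many $n$ there is a digraph $D$ of order $n$ with $\dc(D)=k$ such that every construction of a subdigraph of $D$ has length at least $n/8-k$.
\end{proposition}

\begin{proof}
Each operation increases the largest treewidth of the underlying graphs by at most one. Indeed, deleting one vertex from the result leaves a subgraph of an earlier member, or of two earlier members glued at a vertex. This proves the first statement. By \cite{HK} there are infinitely many digraphs $D$ with more than $|D|^2/4$ arcs such that $\dc(D)=k$ and all proper subdigraphs are $(k-1)$-colorable. Such a digraph has treewidth at least $|D|/8$, and no proper subdigraph is constructible.
\end{proof}

\section{Identifying two vertices at a time}\label{s:pairs}

Extended Frege (EF) is \textbf{polynomially bounded} if every tautology has an EF proof of polynomial size \cite{CR}. We use two standard facts. It suffices to consider negations of unsatisfiable $3$-CNF formulas, and EF polynomially simulates Frege proofs with the substitution rule \cite{KP}.

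\begin{theorem}\label{t:EF}
Let $k\ge3$, and consider the following statements.
\begin{itemize}
\item[\upshape(a)] EF is polynomially bounded.
\item[\upshape(b)] Every digraph $D$ with $\dc(D)\ge k$ has a pairwise mixed construction of length polynomial in $|D|$.
\item[\upshape(c)] Every strong digraph $D$ with $\dc(D)\ge k$ has a pairwise directed construction of length polynomial in $|D|$.
\end{itemize}
Then {\upshape(a)} and {\upshape(b)} are equivalent, and {\upshape(c)} implies both. For $k=3$ all three are equivalent. This remains true if in {\upshape(b)} and {\upshape(c)} only a subdigraph of $D$ has to be constructed.
\end{theorem}

\begin{proof}
Assume (a). We keep the stages and the notation of the proof of Theorem~\ref{t:short}. The digraphs used in Lemmas~\ref{l:local}--\ref{l:parity} have order polynomial in $n$ and $|G|$. By Lemma~\ref{l:convert}(c), it therefore suffices to derive $E$ in each stage with polynomially many digraphs of polynomial order, using directed splits if $q=2$.

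For $\alpha\in C^{V(D)}$ and $0\le i<n$, let $w_{u,v,i}(\alpha)\in\{0,1\}$ indicate whether $D$ has a monochromatic directed walk of length $i$ from $u$ to $v$. For $i\ge1$ and $v'v\in A(D)$, let $t_{u,v',v,i}$ indicate that $w_{u,v',i-1}=1$ and $\alpha(v')=\alpha(v)$. Then $w_{u,v,i}=\max_{v'}t_{u,v',v,i}$. Moreover, the function
\[W=\max\{w_{u,v,i}: vu\in A(D),\ 0\le i<n\}\]
is identically $1$. Compute all these functions by a circuit of polynomial size with inputs $\pi_x$, whose gates are binary operations on $C$, taking maxima one term at a time. Let $\Psi^*$ have the inputs and gates as variables, together with all constraints that hold for every $\alpha$. The rules (R1)--(R3) hold for $E\sy{\Psi^*}$, with the same proof.

\begin{claim}
$E\sy{\Psi^*}$ has a derivation of polynomial size.
\end{claim}

\begin{proof}
For $u\ne v$ we derive $N_{u,v,i}=E\sy{\Psi^*}+vu+(w_{u,v,i}\equiv1)$ by induction on $i$. For $i=0$ the function vanishes, and (R1) leads to a clash. For $i\ge1$, repeated use of (R2) allows us to replace $w_{u,v,i}$ by some $t_{u,v',v,i}$. If $v'=u$, then $[v'v]$ is a digon and (R3) applies. Otherwise split $vu$ at $v'$. The alternative $vv'$ is handled by (R3), and the alternative $v'u$ by (R2) and $N_{u,v',i-1}$. Finally, (R2) derives $E\sy{\Psi^*}+(W\equiv1)$, and (R1) derives $E\sy{\Psi^*}$.
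\end{proof}

Let $b$ be a sufficiently large constant. An \textbf{extension} of a system is one of the following steps:
\begin{itemize}
\item[(i)] Add a new variable $p$ and a constraint $p=\gamma(p',p'')$, where $p',p''$ are old variables and $\gamma\colon C^2\to C$.
\item[(ii)] Add a constraint on old variables that is a logical consequence of at most $b$ old constraints.
\end{itemize}

\begin{claim}
If $\Psi'$ is an extension of $\Psi$, then $E\sy{\Psi}$ can be derived from $E\sy{\Psi'}$ with $O(1)$ splits.
\end{claim}

\begin{proof}
Apply (G2) to the old constraints involved. Link each old variable of the new constraint to a value, using (A) if $q=2$ and Lemma~\ref{l:local}(b) if $q\ge3$. If some variable receives two different values, there is a clash. Otherwise, in case (i), send $p$ to the value prescribed by $\gamma$. In both cases the values satisfy the new constraint, so (G1) maps its gadget into the present digraph.
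\end{proof}

Let $\Psi_0$ have the variables $\pi_x$, $x\in V(D)$, and no constraints. We show that polynomially many extensions lead from $\Psi_0$ to a system containing $\Psi^*$. First introduce the gates by (i). Each constraint of $\Psi^*$ corresponds to a propositional tautology $H\Rightarrow T$ of polynomial size in the atoms ``$p=c$''. Here $H$ is a conjunction of formulas of bounded size, which say that each variable has exactly one value and each gate is computed correctly, and $T$ expresses the constraint.

By (a) this tautology has an EF proof of polynomial size. By (i), introduce a $0/1$-valued variable for each atom, extension variable and subformula of this proof; any other propositional variable is set to $0$. By (ii), add for each line in turn the constraint that it has the value $1$. This is possible because the inference rules have bounded size. Do the same for $H$, one conjunct at a time, and then add the desired constraint.

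The two claims now yield a derivation of $E\sy{\Psi_0}$ of polynomial size. If a link $x\equiv_rc$ is present, then $\pi_x$ can be sent to $c$. So the case distinction at the end of Claim~\ref{c:elim} removes the variables $\pi_x$ one at a time, and we obtain $E$. This proves (b), and it proves (c) for $k=3$.

Conversely, assume (b) or (c), possibly only for subdigraphs. For a digraph $H$, let $\mathrm{Col}(H)$ be the conjunction of the following conditions on propositional variables $x_{v,c}$ and $y_{u,v}$, where $u,v\in V(H)$ and $c$ ranges over $k-1$ colors:
\begin{itemize}
\item each vertex has exactly one color;
\item $y$ is irreflexive, and both $y$ and its negation are transitive;
\item $x_{u,c}\wedge x_{v,c}\Rightarrow y_{u,v}$ for each arc $uv$ and each color $c$.
\end{itemize}
This formula is satisfiable if and only if $\dc(H)<k$.

Consider a pairwise construction of length $t$ of a subdigraph of $D$, with unused members deleted. All its members have order at most $|D|+t$. We prove $\neg\mathrm{Col}(H)$ for each member $H$ in turn. For $\K{k}$ this takes constant size. If $H$ arises from $H'$ by an identification, then renaming variables turns each conjunct of $\mathrm{Col}(H')$ into a conjunct of $\mathrm{Col}(H)$. If $H$ is a join of $H_1$ and $H_2$, then $\mathrm{Col}(H)$ contains all conjuncts of $\mathrm{Col}(H_1)$ and $\mathrm{Col}(H_2)$ except those of the deleted arcs. The conditions for $uw$ and the first two items imply the conditions for $uv$ or those for $vw$, and the same holds for digons. This implication involves only three vertices. Thus $\neg\mathrm{Col}(D)$ has a Frege proof with substitution of size polynomial in $|D|+t$.

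Now let $\psi$ be an unsatisfiable $3$-CNF formula. Take $B_2$, an anchored vertex for each variable of $\psi$, and for each clause the gadget of Claim~\ref{c:gadget} for $B=B_2$. Join all these vertices by digons to a new $\K{k-3}$, and call the result $D_\psi$. It is strong. In a $2$-coloring of a gadget, linked vertices agree and no directed triangle is monochromatic, so all its $\NAE$-atoms hold. Hence $\dc(D_\psi)\ge k$, and $\neg\mathrm{Col}(D_\psi)$ has a proof of polynomial size.

Let $B^*$ be the subdigraph formed by $B_2$, the $\K{k-3}$ and the digons between them. It is $(k-1)$-colorable, so we may fix an assignment satisfying $\mathrm{Col}(B^*)$. By (G1), each truth assignment for $\psi$ defines a map $V(D_\psi)\to V(B^*)$ with two properties. The image of each vertex depends on at most three variables, and all arcs outside the gadgets of violated clauses are preserved. Pulling back the fixed assignment expresses each variable of $\mathrm{Col}(D_\psi)$ by a formula of bounded size. After this substitution, each conjunct of $\mathrm{Col}(D_\psi)$ has bounded size and follows from at most one clause of $\psi$. So $\neg\psi$ has a proof of polynomial size, and (a) follows.
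\end{proof}

\section{Open Questions}

Theorem~\ref{t:char} holds for all $k\geq 2$, but our upper bounds for directed constructions are restricted to $k=3$. The main missing step is an analogue of Lemma~\ref{l:parity}(b) for $q\ge3$. So the following part of \cite[Question~2]{BBSS} remains open.

\begin{question}
Let $k\ge4$. Does every strong digraph $D$ with $\dc(D)\ge k$ have a directed construction of length polynomial in $|D|$?
\end{question}

For $k=3$, Theorem~\ref{t:short}(b) and Proposition~\ref{p:lower} differ by a logarithmic factor.

\begin{question}
Can the bound in Theorem~\ref{t:short}{\upshape(b)} be improved to $O(n)$?
\end{question}

\end{document}
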